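\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gies}{Gies}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gen}{\mathrm{gen}}

\title[Dependence on the representation]{The dependence of Gieseker stability and of the moduli of principal $\rho$-sheaves on the representation}
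\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gieseker semistability of principal $G$-bundles, and the compactification of their moduli by principal $\rho$-sheaves, are defined using a representation $\rho$. For a simple group on a polarized surface $(X,H)$, we classify how semistability depends on $\rho$. It is independent of $\rho$ if $K_X$ is numerically proportional to $H$ and $G$ has no cubic invariant. In type $A_1$ there are finitely many semistable loci for each second Chern class. In every other case there are infinitely many, already in a one-parameter family of bundles.

We also prove that there is no universal Gieseker compactification. For every reductive group other than a torus, and every smooth projective variety of dimension at least two, some family of stable rational principal bundles has no proper model that maps to all the moduli spaces of $\rho$-sheaves.
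\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety with an ample line bundle $H$, and let $G$ be a connected reductive group. If $X$ is a curve, Ramanathan's moduli space of semistable $G$-bundles \cite{Ram75,Ram96} is projective and is defined in terms of $G$ alone. Every irreducible representation of $G$ induces a morphism from it to a moduli space of vector bundles.

In higher dimension, the Gieseker theory of principal bundles is transported from the theory of sheaves by means of a representation $\rho$. Schmitt \cite{Sch02,Sch04}, G\'omez--Sols \cite{GS} and G\'omez--Langer--Schmitt--Sols \cite{GLSS} constructed the resulting compactifications using Geometric Invariant Theory (GIT). G\'omez, Fernandez Herrero and Zamora \cite{GHZ} gave a stack-theoretic construction of these moduli spaces $M_\rho(X)$ of principal $\rho$-sheaves, and defined Gieseker--Harder--Narasimhan (GHN) filtrations. Their construction removes the auxiliary choices of GIT. The choice of $\rho$ remains in the stability condition, in the filtration and in the moduli space.

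One would like to know whether this last choice can be removed, or at least reduced to finitely many possibilities. For the coarser Donaldson--Uhlenbeck compactification on a surface, Balaji \cite{Bal} proved that it is independent of $\rho$ up to homeomorphism when $G$ is simple.

Our first main result settles the question for Gieseker semistability on surfaces. For a faithful $\rho:G\to\GL(V)$, we call a $G$-bundle \emph{$\rho$-semistable} if it is Gieseker semistable as a $\rho$-sheaf. Simple groups are allowed to have finite center.

\begin{theorem}\label{thm:1}
Let $X$ be a surface and let $G$ be simple.
\begin{enumerate}[(a)]
\item Suppose that $K_X$ is numerically a multiple of $H$, and that $G$ is not of type $A_n$ with $n\ge2$. Then $\rho$-semistability is independent of $\rho$. A $G$-bundle is $\rho$-semistable if and only if it is slope semistable and each of its admissible parabolic reductions extends to all of $X$.
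\item Suppose that $G$ is of type $A_1$. Then, among $G$-bundles with fixed second Chern class, only finitely many $\rho$-semistable loci occur as $\rho$ varies.
\item In all other cases, there is a family of $G$-bundles on $X$, parametrized by an irreducible curve, in which infinitely many different $\rho$-semistable loci occur.
\end{enumerate}
\end{theorem}

Here a reduction is defined on a big open subset, and admissible means of degree zero (Subsection \ref{ss:weight}). Parts (a) and (b) are proven in Section \ref{s:finite}, and (c) in Section \ref{s:infinite}.

For example, on $\PP^2$ or on a K3 surface there is a single notion of Gieseker semistability for $E_8$-bundles, while there are infinitely many for $\SL_3$-bundles. The semistable locus is the open part of the GHN stratification. So in case (c) the GHN stratifications of \cite{GHZ} have no common finite refinement on a bounded family.

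Our second main result concerns the boundary, and holds in every dimension. Let $N$ be an irreducible variety parametrizing rational $G$-bundles on $X$. Assume that, for the generic member $E$, the associated sheaf $V(E)$ is slope stable for every irreducible representation $V$. We then have rational maps
\[
f_V:N\dashrightarrow\Gies(X),\qquad f_\rho:N\dashrightarrow M_\rho(X).
\]
Here $\Gies(X)$ is the union of the Gieseker--Maruyama moduli spaces of sheaves, and $\rho=(V^1,\dots,V^b)$ is a faithful tuple of irreducible representations. A \emph{simultaneous resolution} of a collection of these maps is a proper variety $Z$ with a dominant rational map $Z\dashrightarrow N$, such that all the compositions extend to morphisms on $Z$. A finite collection always has one.

\begin{theorem}\label{thm:2}
Suppose that $\dim X\ge2$ and that $G$ is not a torus. There is a family $N$ as above with the following properties.
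\begin{enumerate}[(a)]
\item If $V$ runs over any set of irreducible representations of unbounded dimension, then the maps $f_V$ have no simultaneous resolution.
\item If $\rho$ runs over any set of faithful tuples whose irreducible members have unbounded dimension, then the maps $f_\rho$ have no simultaneous resolution.
\end{enumerate}
If $X$ is a surface, $N$ can be taken to be an irreducible component of the moduli space of slope stable $G$-bundles. If moreover $G$ is simple and simply connected, such a component exists for every sufficiently large second Chern class.
\end{theorem}

This is proven in Section \ref{s:comp}. For semisimple $G$ it says that a set of maps $f_V$ can be resolved simultaneously \emph{if and only if it is finite}. On a surface, the closures of $N$ in the spaces $M_\rho(X)$ are therefore infinitely many different compactifications, and no compactification dominates them all. This holds even in the situation of Theorem \ref{thm:1}(a). The functoriality of Ramanathan's spaces thus cannot be recovered in higher dimension, however the boundary is defined, as long as the targets are Gieseker spaces.

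Theorem \ref{thm:1}(c) and Theorem \ref{thm:2} have a common source. The main steps are as follows.
\begin{enumerate}[(Step 1)]
\item Move one of nine points along a plane cubic. The number of curves of degree $3n$ with multiplicity $n$ at the nine points jumps at the $n$-torsion positions (Subsection \ref{ss:halphen}).
\item Encode the nine points in a singularity of a parabolic reduction (Subsection \ref{ss:family}), or in a singularity of a degeneration of bundles (Subsection \ref{ss:local}). These families are independent of $n$.
\item Show that each jump is detected by some representation (Subsections \ref{ss:jump} and \ref{ss:indet}).
\end{enumerate}

We do not classify the semistable loci when $\dim X>2$. Theorem \ref{thm:2} also says nothing against compactifications, such as Balaji's, which are not required to map to Gieseker spaces.

\subsection{Comparison with GIT and with previous work}
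The weight of a reduction is additive in $\rho$, so $\rho$ resembles a linearization. For a fixed projective GIT problem there are finitely many semistable loci, and one quotient dominates all the others \cite{DH}. Theorems \ref{thm:1}(c) and \ref{thm:2} show that both statements fail for the variation of $\rho$.

An earlier sign of the difficulty is due to Biswas and Zamora \cite{BZ}, who showed that the Gieseker filtration of an associated bundle need not come from a parabolic reduction. The closest analogue of Theorem \ref{thm:2} that we know is the theorem of Wang and Xu \cite{WX} on the nonexistence of asymptotic GIT compactifications for canonically polarized varieties, whose proof uses K-stability. Evain \cite{Ev} studied a related system of compactifications of configuration spaces, built from Hilbert schemes.

Several ingredients are classical. The nine points go back to Halphen and Nagata \cite{Nag}, and were used to construct vector bundles with non-finitely generated Cox rings in \cite{GHPS}. Principal $\SL_2$-subgroups were used to construct stable bundles in \cite{Bal}, and bundles with full holonomy are studied in \cite{BK}. The idea of attaching a bundle on a plane to a surface and then smoothing is Gieseker's \cite{Gie}; see also \cite{MTT}.

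\section{Preliminaries}

\subsection{Notation}
We work over $\CC$. An open subset is \emph{big} if its complement has codimension at least two, and a \emph{rational} $G$-bundle is a $G$-bundle on a big open subset. For a $G$-module $V$, we write $V(E)$ for the reflexive extension of the associated vector bundle. On a regular surface, rational $G$-bundles extend to $G$-bundles, because vector bundles do and $\GL(V)/G$ is affine for faithful $V$.

We refer to \cite{HL} for standard facts on sheaves. In particular, a torsion-free sheaf is slope stable if it is locally free and stable on one smooth complete intersection curve of multiples of $H$.

Let $\rho:G\to\prod_i\GL(V^i)$ be faithful. A \emph{$\rho$-sheaf} is a rational $G$-bundle together with torsion-free extensions of its associated vector bundles \cite[\S6]{GHZ}. If the $V^i$ are irreducible, then $\rho$ is central. In that case, by \cite[Theorem 1 and \S6.1]{GHZ}, the stack of semistable $\rho$-sheaves has a good moduli space $M_\rho(X)$. It is a disjoint union of proper algebraic spaces, and it contains the moduli space of slope stable $G$-bundles as an open subspace.

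\subsection{The weight of a reduction}\label{ss:weight}
Let $X$ be a surface, let $G$ be simple and let $E$ be a $G$-bundle. A \emph{weighted reduction} consists of a nontrivial cocharacter $\lambda$ and a reduction $\sigma$ of $E$ to $P_\lambda$ over a big open subset. Write $V=\bigoplus V_m$ for the weight decomposition under $\lambda$. The $P_\lambda$-submodules $V_{\ge m}$ define saturated subsheaves $F_m\subset V(E)$. Set $\gr_m=F_m/F_{m+1}$ and
\begin{align}
\Lambda_V&=\sum_m m\,c_1(\gr_m)=\sum_m c_1(F_m),\notag\\
w_V&=\sum_m m\,\chi(\gr_m)=\sum_m\Bigl(\chi(F_m)-\frac{\rk F_m}{\dim V}\,\chi(V(E))\Bigr).\label{eq:w}
\end{align}
The equalities are summation by parts, using $\sum m\dim V_m=0$ and $c_1(V(E))=0$. Both quantities are additive in $V$.

The class $\Lambda_V$ belongs to the character $\sum_\chi\langle\lambda,\chi\rangle\chi$, where $\chi$ runs over the weights of $V$. If $V$ is nontrivial, this is a positive multiple of the image of $\lambda$ under the Killing form. It is therefore a positive combination of the fundamental weights of the maximal parabolics containing $P_\lambda$, and it defines an anti-ample line bundle on $G/P_\lambda$.

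In particular, the sign of $\Lambda_V\cdot H$ does not depend on $V$. The bundle $E$ is slope semistable if and only if $\Lambda_V\cdot H\le0$ for all weighted reductions. A reduction is \emph{admissible} if $\Lambda_V\cdot H=0$. If $E$ is slope semistable, an admissible reduction induces admissible reductions to all maximal parabolics containing $P_\lambda$.

\begin{lemma}\label{lem:crit}
Let $\rho:G\to\GL(V)$ be faithful. Then $E$ is $\rho$-semistable if and only if it is slope semistable and $w_V\le0$ for every admissible weighted reduction.
\end{lemma}
\begin{proof}
The definition in \cite[\S4.5]{GHZ} requires $\sum_m m\,\chi(\gr_m\otimes H^n)\le0$ for $n\gg0$. By Riemann--Roch, this polynomial is $(\Lambda_V\cdot H)n+w_V$.
\end{proof}

\subsection{Two lemmas on surfaces}
\begin{lemma}\label{lem:base}
Let $Y$ be a smooth projective surface and let $C\subset Y$ be a smooth connected curve of genus at least two. Let $G\neq1$ be semisimple and simply connected. There is a $G$-bundle $E_0$ on $Y$ such that:
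\begin{enumerate}[(i)]
\item $H^2(Y,\ad E_0)=0$;
\item for every irreducible $V$ and every finite morphism $C'\to C$ of smooth connected curves, the pullback of $V(E_0)$ to $C'$ is stable.
\end{enumerate}
If $G=\SL_s$, we may also require that the vector bundle $E_0$ has $H^2(Y,E_0)=0$ and arbitrarily large $c_2$.
\end{lemma}
\begin{proof}
Fix a finite morphism $q:Y\to\PP^2$. For even $k$, let $\varphi_k:\PP^2\to\PP^2$ raise the coordinates to the $k$th power. Set $F=q^*\bigl((\varphi_k^*T_{\PP^2})(-3k/2)\bigr)$. This is an $\SL_2$-bundle, and $c_2(F)$ is a positive multiple of $k^2$.

For a fixed line bundle $\mathcal L$ and $k\gg0$, we claim that $H^0(\Sym^jF\otimes\mathcal L)=0$ for all $j\ge1$. Embed $q_*\mathcal L$ in a sum of copies of some $\cO(c)$. The sheaf $\varphi_{k*}\cO(c-3jk/2)$ is a sum of line bundles $\cO(e)$ with $e\le c/k-3j/2<-j$. For such $e$, the Euler sequence gives $H^0((\Sym^jT_{\PP^2})(e))=0$. The claim follows from the projection formula.

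Let $E_1$ be induced from $F$ by a principal homomorphism $\SL_2\to G$. The $\SL_2$-module $\fg$ has no trivial summand, so Serre duality gives $H^2(\ad E_1)=H^2((\ad E_1)(-C))=0$. If $G=\SL_s$, it also gives $H^2(E_1)=0$. These conditions are open. Moreover, the restriction $\Bun_G(Y)\to\Bun_G(C)$ is smooth at $E_1$, and $\Bun_G(C)$ is smooth and irreducible.

A compact form $G_c$ of $G$ is topologically generated by two elements, so there is a homomorphism $\pi_1(C)\to G_c$ with dense image. By \cite{NS}, for each irreducible $V$, the open locus in $\Bun_G(C)$ where the associated bundle is stable is nonempty. Hence a very general deformation $E_0$ of $E_1$ satisfies (ii) for $C'=C$.

Then $E_0|_C$ is stable, so it comes from a homomorphism $\pi_1(C)\to G_c$ by \cite{Ram75}. The image acts irreducibly on every irreducible $V$, so it is dense by the Peter--Weyl theorem. Its subgroups of finite index are dense too, since $G_c$ is connected. This gives (ii) for all $C'$.
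\end{proof}

\begin{lemma}\label{lem:punct}
Let $Y$ be a smooth projective surface over a field, let $\Sigma$ be a finite set of rational points, and let $\mathcal W$ be a vector bundle with $H^2(Y,\mathcal W)=0$. Put $Y^\circ=Y\setminus\Sigma$. Let $D^\circ$ be the union of the punctured spectra of the henselizations at the points of $\Sigma$. Then $H^2(Y^\circ,\mathcal W)=0$, and $H^1(Y^\circ,\mathcal W)\to H^1(D^\circ,\mathcal W)$ is surjective.

For a noetherian algebra $A$ over the field, the same holds on $Y^\circ\times\Spec A$, with each component of $D^\circ$ replaced by $\Spec A[[x,y]]\setminus\{x=y=0\}$.
\end{lemma}
\begin{proof}
In both cases $H^1(D^\circ,\mathcal W)$ is the local cohomology group $H^2_\Sigma$, and $H^3_\Sigma=0$. Apply the long exact sequence of local cohomology.
\end{proof}

\subsection{Nine points on a cubic}\label{ss:halphen}
Fix a smooth plane cubic $\Gamma$ and distinct points $p_1,\dots,p_8\in\Gamma$. For $p\in\Gamma$, set $Z_p=\{p_1,\dots,p_8,p\}$ and $\tau_p=\cO_\Gamma(3)(-Z_p)$. The map $p\mapsto\tau_p$ identifies $\Gamma$ with its Jacobian. We say that $p$ has \emph{order $n$} if $\tau_p$ has exact order $n$.

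Choose general coordinates and a small enough affine open subset $T=\Spec A\subset\Gamma$. Over $T$, the nine points are $(1:a_i:b_i)$, where $a_i,b_i\in A$ and $a_i-a_j$ is a unit for $i\ne j$. The curve $T$ contains points of order $n$ for all large $n$.

\begin{lemma}\label{lem:halphen}
The number $h^0(\PP^2,I_{Z_p}^n(3n))$ is $1$ at the generic point of $T$, and is $2$ at a point of order $n$. For every $p\in T$ and $0\le j<n$, the sheaf $I_{Z_p}^j(3n)$ has no higher cohomology.
\end{lemma}
\begin{proof}
On the blow-up of $Z_p$, the strict transform of $\Gamma$ is a nef anticanonical curve with normal bundle $\tau_p$. The number in question is $h^0(n\Gamma)$. The first assertion follows inductively from
\[
0\to\cO((j-1)\Gamma)\to\cO(j\Gamma)\to\tau_p^{\,j}\to0,
\]
because a nontrivial line bundle of degree zero on $\Gamma$ has no cohomology. If $\ell$ is the class of a line, then $I^j_{Z_p}(3n)$ has the cohomology of $j\Gamma+3(n-j)\ell$. The second assertion follows from Kawamata--Viehweg vanishing.
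\end{proof}

\section{The cases with finitely many semistable loci}\label{s:finite}

In this section $X$ is a surface and $G$ is simple. Let $(\lambda,\sigma)$ be a weighted reduction of $E$. Choose a composition of blow-ups $\pi:\widetilde X\to X$ on which $\sigma$ becomes a morphism $\widetilde\sigma$ to $E/P_\lambda$. We obtain subbundles $\widetilde F_m\subset\pi^*V(E)$ and a class $\widetilde\Lambda_V=\sum_mc_1(\widetilde F_m)$.

\begin{prop}\label{prop:blowup}
If the cubic form $z\mapsto\tr_V(z^3)$ vanishes on $\fg$, then
\[
w_V=-\tfrac12K_{\widetilde X}\cdot\widetilde\Lambda_V+\sum_m\len R^1\pi_*\widetilde F_m .
\]
\end{prop}
\begin{proof}
The sheaf $\pi_*\widetilde F_m$ is the kernel of a map from $V(E)$ to a torsion-free sheaf, so it equals $F_m$. Thus $\chi(F_m)=\chi(\widetilde F_m)+\len R^1\pi_*\widetilde F_m$. Since $\chi(\pi^*V(E))=\chi(V(E))$, formula \eqref{eq:w} gives
\[
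w_V=\sum_m m\,\chi(\widetilde F_m/\widetilde F_{m+1})+\sum_m\len R^1\pi_*\widetilde F_m.
\]
Apply Riemann--Roch to the first sum. The rank terms cancel. The $\mathrm{ch}_2$ terms give the characteristic class of the Levi bundle attached to the quadratic form $z\mapsto\frac12\tr_V(\lambda z^2)$ on a Cartan subalgebra. This is a polarization of the cubic form, so it is zero. The $c_1$ terms give $-\frac12K_{\widetilde X}\cdot\widetilde\Lambda_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(a)]
A simple Lie algebra has a nonzero invariant cubic form only in type $A_n$ with $n\ge2$. So Proposition \ref{prop:blowup} applies to every faithful $V$.

Let $(\lambda,\sigma)$ be admissible. Write $K_{\widetilde X}=\pi^*K_X+R$, where $R$ is effective and contains every exceptional curve. We have $\pi^*K_X\cdot\widetilde\Lambda_V=K_X\cdot\Lambda_V=0$, because $K_X$ is numerically a multiple of $H$.

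If $\sigma$ extends to $X$, we take $\widetilde X=X$ and find $w_V=0$. Otherwise some exceptional curve is not contracted by $\widetilde\sigma$. The class $-\widetilde\Lambda_V$ is the pullback of a relatively ample class on $E/P_\lambda$. Hence it is nonnegative on all exceptional curves and positive on at least one, and
\[
w_V\ge-\tfrac12R\cdot\widetilde\Lambda_V>0 .
\]
We conclude by Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(b)]
Given a Borel reduction, let $\xi$ be the class attached to the positive root. \'Etale locally $E$ comes from a rank two bundle, and the reduction is given by a section with isolated zeros. Let $I$ be the ideal of these zeros and let $l$ be its total colength.

The graded pieces of $\Sym^n(E)$ are the ideals $I^j$, for $0\le j\le n$, twisted by line bundles of class $(n-2j)\xi/2$. Since $I$ is a local complete intersection, $I^j$ has colength $\binom{j+1}2l$. Taking $n=2$ gives $c_2(\ad E)=4l-\xi^2$. So, once $c_2(\ad E)$ is fixed, the sign of $w_V$ depends only on $V$ and the numerical class of $\xi$.

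An admissible class satisfies $\xi\cdot H=0$ and $\xi^2\ge-c_2(\ad E)$. By the Hodge index theorem there are finitely many such classes. Whether a slope semistable bundle is $\rho$-semistable depends only on $\rho$ and on which of these classes occur for it. This leaves finitely many loci.
\end{proof}

\section{Infinitely many semistable loci}\label{s:infinite}

Here $X$ is a surface and $G$ is simple of rank at least two. We construct bundles for the simply connected cover of $G$. Apart from one arbitrary faithful summand, the representations $\rho$ that we use are built from representations of the adjoint group. We may therefore assume in the construction that $G$ is simply connected.

\subsection{Construction of the family}\label{ss:family}
Choose a long simple root $\alpha$ and an adjacent simple root $\beta$. In type $A_{r-1}$, take $\alpha$ to be the last simple root. Let $\lambda$ be a cocharacter which is a positive multiple of the fundamental coweight of $\alpha$, and put $h=\langle\lambda,\alpha\rangle$.

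Write $P=P_\lambda=LU$ and $L'=[L,L]$, and let $U^-$ be the opposite unipotent radical. We have $\fu=\bigoplus_{i\ge1}\fu_i$, where $\fu_i$ has weight $ih$. The $L'$-module $\fu_1$ is irreducible and generates $\fu$. Since $\alpha$ is long, $2\alpha+\beta$ is not a root, so the root subgroups $u_{-\alpha}$ and $u_{-\alpha-\beta}$ commute.

In the notation of Subsection \ref{ss:halphen}, put $\Pi=\prod_{i=1}^9(y-a_ix)$, and choose a polynomial $B$ over $A$ with $B(a_i)=b_i$. Fix two points $o_1,o_2\in X$, with local coordinates $x,y$ at each. Consider the rational maps to $U^-\subset G/P$ given by
\[
g_1=u_{-\alpha}(y/x),\qquad g_2=u_{-\alpha}(\Pi/x^{18})\;u_{-\alpha-\beta}\bigl(xB(y/x)\bigr).
\]

\begin{prop}\label{prop:family}
Let $E_L$ be an $L$-bundle on $X$ with $H^2(X,\fu_i(E_L))=0$ for all $i$. There are an irreducible curve $T'$ \'etale over $T$, a $G$-bundle $E$ on $X\times T'$, and a $P$-reduction $\sigma$ defined away from $\{o_1,o_2\}\times T'$, such that:
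\begin{enumerate}[(i)]
\item the Levi bundle of $\sigma$ is the pullback of $E_L$;
\item on an \'etale neighborhood of $o_j\times T'$, the pair $(E,\sigma)$ is isomorphic to the trivial bundle with the reduction $g_j$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to construct these data over an algebraic closure $k$ of $\CC(T)$ and spread out. We use the notation of Lemma \ref{lem:punct} for $X_k$ and $\Sigma=\{o_1,o_2\}$.

The scheme $D^\circ$ is regular of dimension one, so the $g_j$ define a morphism $D^\circ\to G/P$, and hence a $P$-bundle $\mathcal P$ on $D^\circ$. Its Levi bundle extends over the closed points, so it is trivial. We identify it with $E_L|_{D^\circ}$.

Let $U_i\subset U$ have Lie algebra $\bigoplus_{j\ge i}\fu_j$. Suppose that we have a $P/U_i$-bundle on $X_k^\circ$ which lifts $E_L$ and is identified with $\mathcal P/U_i$ on $D^\circ$. The obstruction to lifting it to $P/U_{i+1}$ lies in $H^2(X_k^\circ,\fu_i(E_L))=0$. On $D^\circ$, a lift differs from $\mathcal P/U_{i+1}$ by a class in $H^1(D^\circ,\fu_i(E_L))$. By Lemma \ref{lem:punct}, we can change the lift so that this class vanishes.

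After finitely many steps we have a $P$-bundle on $X_k^\circ$ extending $\mathcal P$. The induced $G$-bundle and its local trivializations extend over $o_1$ and $o_2$.
\end{proof}

\subsection{Jumps of the weight}\label{ss:jump}
For a closed point $p\in T'$, let $w_V(p)$ be the weight of the reduction $(\lambda,\sigma_p)$ of $E_p$. Let $\mathcal Q_m$ be the torsion-free quotient of $V(E)$ on $X\times T'$ defined by $V/V_{\ge m}$.

\begin{lemma}\label{lem:var}
There is an integer $w_V^{\gen}$ such that
\[
w_V(p)=w_V^{\gen}+\sum_m\len\bigl(\text{torsion of }\mathcal Q_m|_{X\times p}\bigr)
\]
for all $p$. The sum vanishes for all but finitely many $p$.
\end{lemma}
\begin{proof}
The sheaf $\mathcal Q_m$ is flat over the curve $T'$. So the kernel of $V(E_p)\to\mathcal Q_m|_{X\times p}$ has constant Euler characteristic. Its saturation is the sheaf $F_m$ of $(\lambda,\sigma_p)$. The difference is the torsion of $\mathcal Q_m|_{X\times p}$, which is supported at $o_1$ and $o_2$. Now use \eqref{eq:w} and the openness of torsion-freeness.
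\end{proof}

\begin{prop}\label{prop:jump}
If $p\in T'$ lies over a point of finite order, then $w_V(p)>w_V^{\gen}$ for some representation $V$ of the adjoint group.
\end{prop}
\begin{proof}
Let $n$ be the order, and let $\epsilon$ be a local parameter at $p$. The completed local ring at $(o_2,p)$ is $R=\CC[[\epsilon,x,y]]$.

\smallskip\noindent\emph{First step: reduction to a symbolic power.}
Consider the modules $V^{(k)}=H^0(G/P,\cO(k))$, for $k$ divisible by the order of the center. Restriction to the big cell identifies their direct limit with $\CC[U^-]$, equivariantly for $U^-$.

Write $U^-$ as a product of root subgroups, starting with those of $-\alpha$ and $-\alpha-\beta$. This gives coordinates $u,v,z_1,\dots,z_l$ of positive $\lambda$-weights, where $u$ and $v$ have weight $h$. Up to a shift of indices, the $\lambda$-filtration of $V^{(k)}$ is the filtration by weighted order of vanishing at the origin. The first two root subgroups commute, so left multiplication by $g_2$ translates $(u,v)$ and fixes the $z_i$.

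Put $u'=u-\Pi/x^{18}$ and $v'=v-xB(y/x)$. Let $I\subset R[u,v,z]$ be the contraction of the ideal of $R[1/x][u,v,z]$ generated by the monomials in $u',v',z$ of weight at least $nh$. Then $R[u,v,z]/I$ is the direct limit of completed stalks of sheaves $\mathcal Q_m$, one for each $V^{(k)}$. Its summand of degree zero in $z$ is
\[
Q=R[u,v]\big/\bigl(R[u,v]\cap(u',v')^nR[1/x][u,v]\bigr).
\]
By Lemma \ref{lem:var}, it suffices to show that $x$ is a zero divisor on $Q/\epsilon Q$. We may check this after the flat base change
\[
R[u,v]\to\widehat R=\kappa[[\epsilon,x,y,v]],\qquad\kappa=\CC(u).
\]

\smallskip\noindent\emph{Second step: the graph of $g_2$ is a cone over the nine points.}
By Hensel's lemma applied in the variable $y/x$, we can factor
\[
\Pi-ux^{18}=\prod_{i=1}^9(y-y_i),\qquad y_i\in\kappa[[\epsilon,x]],\quad y_i\equiv a_ix\bmod x^{10}.
\]
Put $v_i=xB(y_i/x)$, so that $v_i\equiv b_ix\bmod x^{10}$. Let $\mathfrak p_i=(y-y_i,v-v_i)\subset\widehat R$. For $i\neq j$, the element $y_i-y_j$ is $x$ times a unit. So after inverting $x$ the ideals $\mathfrak p_i$ become pairwise comaximal, with intersection $(u',v')$. The ideals $\mathfrak p_i^n$ are primary, and therefore
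\[
Q\otimes\widehat R=\widehat R\Big/\bigcap_i\mathfrak p_i^n .
\]
Let $\ell_i=\prod_{j\ne i}(y-y_j)/(y_i-y_j)$ be the Lagrange polynomials. Their denominators are $x^8$ times a unit. Hence
\[
\bar y=y-\sum_i(y_i-a_ix)\ell_i,\qquad\bar v=v-\sum_i(v_i-b_ix)\ell_i
\]
lie in $\widehat R$ and are congruent to $y$ and $v$ modulo $x^2$. Thus $\epsilon,x,\bar y,\bar v$ are coordinates on $\widehat R$. The ideal $(\bar y-a_ix,\ \bar v-b_ix)$ is a prime of height two contained in $\mathfrak p_i$, so it equals $\mathfrak p_i$.

\smallskip\noindent\emph{Third step: the jump.}
We have shown that $Q\otimes\widehat R$ is the completion of the graded ring
\[
Q'=\kappa[[\epsilon]][x,\bar y,\bar v]/J,\qquad J=\bigcap_i(\bar y-a_ix,\ \bar v-b_ix)^n .
\]
By Lemma \ref{lem:halphen}, the free $\kappa[[\epsilon]]$-module $J_{3n}$ has rank one, while at $\epsilon=0$ there are two independent forms of degree $3n$ vanishing to order $n$ at the nine points. One of these forms is therefore nonzero in $Q'/\epsilon Q'$, and also in its completion, since it is homogeneous.

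After inverting $x$, the intersection defining $J$ is a product of comaximal ideals, and so it commutes with reduction modulo $\epsilon$. Hence this form is killed by a power of $x$.
\end{proof}

\subsection{The choice of the Levi bundle and of $\rho$}
The group $L'$ is nontrivial, semisimple and simply connected. Let $E'$ be an $L'$-bundle given by Lemma \ref{lem:base}, for a curve $C$ in a multiple of $H$. Let $\xi$ be a line bundle with $\xi\cdot H=0$. We take $E_L$ to be induced from $(E',\xi)$ by the homomorphism $L'\times\mathbb G_m\to L$, $(g,s)\mapsto g\lambda(s)$. Then
\[
V_m(E_L)=V_m(E')\otimes\xi^m,
\]
and every irreducible $L$-module gives a slope stable bundle of degree zero.

\begin{lemma}\label{lem:neg}
Suppose that $G$ is of type $A$, or that $K_X$ is not numerically a multiple of $H$. We can choose $(E',\xi)$ so that Proposition \ref{prop:family} applies and $w^{\gen}_{V^-}<0$ for some representation $V^-$ of the adjoint group.
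\end{lemma}
\begin{proof}
The double dual of $\gr_m$ is $V_m(E_L)$. So
\[
w_V^{\gen}=\sum_m m\,\chi(V_m(E_L))-\sum_m m\,l_m,
\]
where $l_m$ is the colength of $\gr_m$ in its double dual at a general $p$. The numbers $l_m$ depend only on $V$, $g_1$ and $g_2$. It suffices to make the first sum arbitrarily negative for a fixed $V$, while keeping $H^2(\fu_i(E_L))=0$.

Suppose that $K_X$ is not a multiple of $H$. Put $\xi_0=(K_X\cdot H)H-(H^2)K_X$. Then $\xi_0\cdot H=0$, and $\xi_0\cdot K_X>0$ by the Hodge index theorem. Fix $E'$ and take $\xi=j\xi_0$ with $j\gg0$. The class $\xi_0$ is positive on the ample class $sH+K_X$, for $s\gg0$. So Serre duality gives $H^2(\fu_i(E')\otimes\xi^{ih})=0$. For $V=\fg$, the bundles $\fg_m(E_L)$ and $\fg_{-m}(E_L)$ are dual. The first sum is therefore $-\frac12(K_X\cdot\xi)\sum m^2\dim\fg_m$, which tends to $-\infty$.

Now let $G=\SL_r$ and $\lambda=(1,\dots,1,1-r)$, and take $\xi$ trivial. Here $\fu=\fu_1$ is the standard representation of $L'=\SL_{r-1}$. By Lemma \ref{lem:base}, we can arrange $H^2(E')=0$ with $c_2(E')$ arbitrarily large. Take $V=\Sym^r\CC^r$. Its character is a polynomial with positive coefficients in the power sums, so $\tr_V(z^3)=\gamma\tr(z^3)$ on $\mathfrak{sl}_r$, with $\gamma>0$. As in the proof of Proposition \ref{prop:blowup}, the first sum equals $\gamma\,\mathrm{ch}_2(E')=-\gamma\,c_2(E')$.
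\end{proof}

We fix such a choice for the rest of the section.

\begin{lemma}\label{lem:pos}
For $k\gg0$, the representation $V^+=\fg^{\otimes k}$ has $w^{\gen}_{V^+}>0$.
\end{lemma}
\begin{proof}
Choose a very general $p$, so that $w_V(p)=w_V^{\gen}$ for all $V$. Fix a resolution $\pi$ of $\sigma_p$ which is a single blow-up over $o_1$, with exceptional curve $\Delta$. The module $V=\fg^{\otimes k}$ is self-dual, so Proposition \ref{prop:blowup} applies.

Write $\lambda=\lambda'+\frac h2\alpha^\vee$, where $\lambda'$ centralizes the root $\SL_2$ of $\alpha$. Decompose $V=\bigoplus_j\Sym^{n_j}\CC^2$ under this $\SL_2$, compatibly with $\lambda'$. The Dynkin index $d_V=\sum_j\binom{n_j+2}3$ is a positive constant times $k\dim V$. Also $\widetilde\Lambda_V/d_V$ is independent of $V$, so $\frac12K_{\widetilde X}\cdot\widetilde\Lambda_V=Cd_V$ for a constant $C$.

Near $\Delta$, the reduction is induced by the tautological subbundle $\cO(\Delta)\subset\cO^2$. On a summand $\Sym^n\CC^2$, the steps of the filtration are
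\[
\cO(i\Delta)\otimes\Sym^{n-i}\CC^2,\qquad1\le i\le n,
\]
each repeated $h$ times. The length of $R^1\pi_*\cO(i\Delta)$ is $\binom i2$, and $\sum_i(n-i+1)\binom i2=\binom{n+2}4$. Discarding the nonnegative lengths at $o_2$, we obtain
\[
w_V^{\gen}\ \ge\ \sum_j\binom{n_j+2}3\Bigl(\frac{h(n_j-1)}4-C\Bigr).
\]
The bracket is at least $1$ once $n_j$ exceeds a constant. So the right side is at least $d_V-C'\dim V$, with $C'$ independent of $k$. This is positive for $k\gg0$.
\end{proof}

\begin{lemma}\label{lem:unique}
Every $E_p$ is slope semistable. Up to scaling, its only admissible weighted reduction is $(\lambda,\sigma_p)$.
\end{lemma}
\begin{proof}
On $X^\circ=X\setminus\{o_1,o_2\}$, each $V(E_p)$ is an iterated extension of slope stable bundles of degree zero. So $E_p$ is slope semistable.

It suffices to consider an admissible reduction to a standard maximal parabolic $P'$. Let $V$ be the corresponding fundamental representation. The reduction is determined by a saturated line subbundle $\mathcal L\subset V(E_p)$ of degree zero, defined on a big open subset. Let $m$ be maximal with $\mathcal L\subset F_m$, where $F_m$ is the filtration of $\sigma_p$.

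The map $\mathcal L\to V_m(E_L)$ is nonzero. Nontrivial irreducible $L'$-modules give stable summands of rank greater than one, which receive no map from $\mathcal L$. So $\mathcal L\cong\xi^m$, and the map is given by a nonzero vector $v\in V_m^{L'}$.

Let $\eta\in H^1(X^\circ,\fu_1(E_L))$ be the class of the $P/U_2$-bundle of $\sigma_p$. It is nonzero, because near $o_1$ it is a root vector of $\alpha$ times the class of the Koszul extension of $(x,y)$. Since $\mathcal L$ lifts to $F_m/F_{m+2h}$, the class $\eta$ is killed by the map induced by
\[
\fu_1\otimes\CC v\to V_{m+h},\qquad z\otimes v\mapsto zv .
\]
The source is an irreducible $L$-module, so this map is either zero or split injective. It must therefore be zero.

Hence $v$ is fixed by $L'U$. It is a highest weight vector whose line is preserved by $P$. It follows that $P'=P$, and that $\mathcal L$ is the line defined by $\sigma_p$.
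\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(c)]
The hypotheses of Lemma \ref{lem:neg} cover all cases outside (a) and (b). Let $p\in T'$ lie over a point of finite order, and choose $V$ as in Proposition \ref{prop:jump}. By Lemma \ref{lem:var}, adding a faithful representation of the original group to $V$ preserves the inequality $w_V(p)>w_V^{\gen}$.

Since $w^{\gen}_{V^-}<0<w^{\gen}_{V^+}$, there are positive integers $a,b,c$ such that
\[
\rho_p=V^{\oplus a}\oplus(V^-)^{\oplus b}\oplus(V^+)^{\oplus c}
\]
has generic weight zero. Its weight at $p$ is positive. By Lemmas \ref{lem:crit}, \ref{lem:var} and \ref{lem:unique}, the $\rho_p$-semistable locus in $T'$ is the complement of a finite set containing $p$. There are infinitely many choices of $p$, so infinitely many different loci occur.
\end{proof}

\section{Nonexistence of a universal compactification}\label{s:comp}

We now allow any $X$ of dimension at least two, and any connected reductive $G$ which is not a torus.

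\subsection{The local model}\label{ss:local}
Rename the coordinates of $\PP^2$ as $(x:y:t)$, so that the nine points are $(a_i:b_i:1)$. Let $\mathcal Z\subset\PP^2\times T$ be their union. Its normal bundle is trivial and $H^2(\PP^2\times T,\cO)=0$. So the Serre construction gives an $\SL_2$-bundle $\cV$ with
\[
0\to\cO\to\cV\to I_{\mathcal Z}\to0 .
\]
On $\{t=0\}\cong\PP^1\times T$ this is an extension of $\cO$ by $\cO$, so $\cV$ is trivial there. Pull back $\Sym^n\cV$ to $(\mathbb A^3\setminus0)\times T$, and let $\cM_n$ be its reflexive extension to $\mathbb A^3\times T$.

\begin{lemma}\label{lem:depth}
If $p\in T$ has order $n$, then $\cM_n$ has depth $2$ at $(0,p)$.
\end{lemma}
\begin{proof}
For every $q\in T$, the bundle $\Sym^n\cV_q$ has a filtration with graded pieces $I_{Z_q}^j$, for $0\le j\le n$, in which $I^n_{Z_q}$ is the last quotient. By Lemma \ref{lem:halphen},
\[
h^0(\Sym^n\cV_q(3n))=\text{constant}+h^0(I_{Z_q}^n(3n)),
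\]
and this number jumps at $q=p$.

The sheaf $\cM_n$ corresponds to the module $M=\bigoplus_dH^0(\PP^2\times T,\Sym^n\cV(d))$. The jump shows that the injection
\[
M/\mathfrak m_pM\hookrightarrow\bigoplus_dH^0(\PP^2,\Sym^n\cV_p(d))
\]
is not surjective. Its cokernel is supported at the origin, and its target is reflexive. So $M/\mathfrak m_pM$ has depth one at the origin, and $M$ has depth two at $(0,p)$.
\end{proof}

\subsection{A two-parameter degeneration}
If $\dim X=2$, put $Y=X$ and $\varphi=\mathrm{id}$. Let $C'=C$ be a smooth curve of genus at least two in a multiple of $H$.

If $\dim X>2$, put $Y=\PP^2$. Let $\varphi:X\dashrightarrow Y$ be given by three general sections of a very ample multiple of $H$. Its base locus has codimension three. A general complete intersection surface misses the base locus and is finite over $Y$. Let $C\subset Y$ be a general quartic, and let $C'$ be its preimage in this surface.

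In both cases $C'$ is a smooth connected complete intersection curve, finite over $C$. Choose a point $o\in Y\setminus C$ over which $\varphi$ is smooth, with local coordinates $x,y$.

Let $\widetilde G$ be the simply connected cover of $[G,G]$. Let $\iota:\SL_2\to\widetilde G$ be the product of the highest root homomorphisms of the simple factors. Choose a $\widetilde G$-bundle $E_0$ on $Y$ as in Lemma \ref{lem:base}.

Set $S=\Spec A[[t]]$. This is a regular integral scheme of dimension two. All its closed points lie on $T=\{t=0\}$.

\begin{lemma}\label{lem:glue}
There is a $\widetilde G$-bundle $\mathcal E$ on $(Y\times S)\setminus(o\times T)$ which restricts to $E_0$ over $t=0$, and which is isomorphic to the pullback of $\iota_*\cV$ on $\Spec A[[x,y,t]]\setminus\{x=y=t=0\}$.
\end{lemma}
\begin{proof}
Let $W$ be the blow-up of $Y\times S$ along $o\times T$, and let $\widehat W$ be the blow-up of $\Spec A[[x,y,t]]$ along $(x,y,t)$. Let $\mathcal P$ be the pullback of $\iota_*\cV$ under $\widehat W\to\PP^2\times T$. Use the notation of the second part of Lemma \ref{lem:punct}, with $\Sigma=\{o\}$.

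We construct compatible bundles on $Y^\circ\times\Spec A[t]/(t^k)$, identified with $\mathcal P$ on the corresponding thickening of $D^\circ$. For $k=1$ we take $E_0$. This is possible because $D^\circ$ maps to the line $t=0$, where $\cV$ is trivial.

The obstruction to passing from $k$ to $k+1$ lies in $H^2(Y^\circ\times T,\ad E_0)=0$. A lift differs from $\mathcal P$ by a class in $H^1(D^\circ,\ad E_0)$. By Lemma \ref{lem:punct}, this class can be removed by changing the lift.

Formal gluing along $x=y=0$ \cite[Tag 05E5]{St} now gives compatible bundles on the reductions of $W$ modulo $t^k$. By Grothendieck's existence theorem, they come from a bundle on $W$. The same theorem on $\widehat W$ identifies its pullback with $\mathcal P$. Both results apply to principal bundles, because they are exact tensor equivalences on coherent sheaves. We take $\mathcal E$ to be the restriction to the complement of the exceptional divisor.
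\end{proof}

Let $E$ be the $G$-bundle induced by $\varphi^*\mathcal E$. It is defined on an open subset of $X\times S$ which is big in every fiber and contains $C'\times S$.

Let $V$ be an irreducible $G$-module. It is also irreducible for $\widetilde G$. By Lemma \ref{lem:base}, $V(E_s)|_{C'}$ is stable at every closed point $s\in S$, and hence at every geometric point by openness. So $V(E_s)$ is slope stable for all $s$. Applying the same argument to the fundamental representations of $\widetilde G$ shows that $E_s$ is slope stable. The generic fiber defines rational maps
\[
f^S_V:S\dashrightarrow\Gies(X),\qquad f^S_\rho:S\dashrightarrow M_\rho(X).
\]

\subsection{Points of indeterminacy}\label{ss:indet}
\begin{prop}\label{prop:indet}
Let $V$ be irreducible, and suppose that $\iota^*V$ contains $\Sym^n\CC^2$. Let $p\in T\subset S$ have order $n$. Then $f^S_V$ is not defined at $p$. Neither is $f^S_\rho$, for any faithful tuple $\rho$ of irreducible representations containing $V$.
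\end{prop}
\begin{proof}
\emph{First step: the only possible value at $p$.}
Let $R$ be the valuation ring of the exceptional divisor of the blow-up of $S$ at $p$. For every irreducible $V'$, the reflexive extension of $V'(E)$ to $X_R$ has torsion-free special fiber. This fiber agrees with $V'(E_p)$ on a big open subset, so it is slope stable.

By separatedness, $f_V^S(p)$ is the class of a slope stable sheaf if it is defined. Likewise, $f^S_\rho(p)$ can only be the class of a $\rho$-sheaf $\mathfrak F$ whose sheaves are all slope stable.

\smallskip\noindent\emph{Second step: reduction to $f^S_V$.}
By the Hilbert--Mumford criterion for stacks with a good moduli space \cite[\S3]{AHH}, $\mathfrak F$ degenerates along a filtration to the closed point of its fiber over $M_\rho(X)$. The limit is semistable, so this filtration has weight zero. Slope stability then forces it to be trivial on each sheaf. Thus $\mathfrak F$ is itself the closed point of its fiber.

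A good moduli space morphism is closed. So there is a neighborhood of $[\mathfrak F]$ over which all the sheaves are slope stable. By the universal property, this neighborhood maps to $\Gies(X)$ through the member $V$ of $\rho$. Hence $f^S_V$ is defined at $p$ if $f^S_\rho$ is.

\smallskip\noindent\emph{Third step: comparison of depths.}
Suppose that $f^S_V$ is defined at $p$, and put $\widehat S=\Spec\widehat\cO_{S,p}$. Universal families of stable sheaves exist \'etale locally. We therefore obtain an $\widehat S$-flat family $\cF$ of slope stable sheaves. Its generic fiber is isomorphic to that of the reflexive extension $\cM$ of $V(E)$ to $X\times\widehat S$.

By flatness, the depth of $\cF$ at a point is the sum of the depths of the base and of the fiber. The fibers are torsion-free and the generic one is reflexive, so $\cF$ is reflexive.

The ring $\widehat\cO_{S,p}$ is factorial. So we can rescale the generic isomorphism to a map $\cF\to\cM$ which is nonzero on the fiber over every height one point of $\widehat S$. On such a fiber it is a nonzero map between slope stable sheaves of the same rank and slope, hence generically an isomorphism. Thus $\cF\to\cM$ is an isomorphism in codimension one, and therefore an isomorphism.

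Let $\zeta$ be a generic point of $\varphi^{-1}(o)\times p$. It has codimension two in its fiber, so $\operatorname{depth}\cF_\zeta\ge2+1$. On the other hand, $\varphi$ is smooth at $\zeta$, and reflexive extension commutes with flat base change. So the depth of $\cM_\zeta$ equals the depth of the reflexive extension of $V(\mathcal E)$ at $(o,p)$. After completion, this extension has $\cM_n$ as a direct summand. Lemma \ref{lem:depth} gives $\operatorname{depth}\cM_\zeta\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $X$ is a surface, the generic fiber of $E$ is a slope stable $G$-bundle. Let $N$ be an irreducible component of the moduli space that contains it. If $\dim X>2$, the generic fiber is defined over a finitely generated subfield of the function field of $S$. Spread it out over a variety $N$ with this function field. In both cases the generic point of $S$ maps to a point of $N$ where all the maps $f_V$ and $f_\rho$ are defined. They pull back to $f^S_V$ and $f^S_\rho$.

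Suppose that $Z$ is a simultaneous resolution as in (a) or (b). By taking the closure of a graph and applying Chow's lemma, we may assume that $Z$ is projective and maps onto a compactification of $N$. After a finite field extension, the generic point of $S$ lifts to $Z$. Let $S'\subset S\times Z$ be the closure of such a lift.

The morphism $S'\to S$ is proper, surjective and generically finite, and all the maps in our collection become morphisms on $S'$. It is flat over the height one points of $S$. So it is finite outside a finite set $\Xi$ of closed points.

Let $f$ be one of the maps $f^S_V$ or $f^S_\rho$ in the collection. The closure of its graph is the image of $S'$, so it is finite and birational over the normal scheme $S\setminus\Xi$. Hence $f$ is defined on $S\setminus\Xi$.

For irreducible $V$, let $n(V)$ be the largest $n$ with $\Sym^n\CC^2\subset\iota^*V$. It is the pairing of the highest weight of $V$ with the sum of the coroots of the highest roots. So $n(V)$ is unbounded whenever $\dim V$ is unbounded. We can therefore find a representation $V$ occurring in our collection, and a point of order $n(V)$ in $T\setminus\Xi$. This contradicts Proposition \ref{prop:indet}.

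Finally, let $X$ be a surface and let $G$ be simple and simply connected. Normalize $c_2$ so that $\iota$ has index one. Lemma \ref{lem:punct} allows several points, so we can run the proof of Lemma \ref{lem:glue} with $k$ further points outside $C$. At each of them we use, in place of $\cV$, the Serre bundle of a single point off the line $t=0$. This bundle has $c_2=1$. Summing over the components of the special fiber of $W$, the generic fiber of $E$ has
\[
c_2=c_2(E_0)+9+k .
\]
The rest of the argument is unchanged, and $k\ge0$ is arbitrary.
\end{proof}

\end{document}
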